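\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\lieh}{\mathfrak{h}}
\newcommand{\liem}{\mathfrak{m}}
\DeclareMathOperator{\End}{End}
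\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Deformations of maximal representations in $\Sp(4,\R)$:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bradlow, Garc\'ia-Prada and Gothen determined which maximal surface
group representations in $\Sp(4,\R)$ deform into a proper reductive
subgroup. We prove their theorem by comparing degrees of line bundles
and multiplying $2\times2$ matrices, without classifying subgroups.
\end{abstract}

\maketitle

\section{Introduction}

On a compact Riemann surface, a line bundle has no non-zero holomorphic
map to a line bundle of smaller degree. In this paper we show that this
simple fact does most of the work in answering the following question:
{\it which maximal surface group representations in $\Sp(4,\R)$ can be
moved continuously into a proper reductive subgroup?}

A representation of a closed surface group of genus $g\geq2$ in
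$\Sp(4,\R)$ is \textbf{maximal} if its Toledo invariant takes the
largest possible value, $2g-2$. The analogous representations in
$\mathrm{PSL}(2,\R)$ form Teichm\"uller space, by a theorem of Goldman
\cite{goldman}. For $\Sp(4,\R)$, Gothen \cite{gothen} found that their
moduli space $\cR^{max}$ has $3\cdot2^{2g}+2g-4$ connected components.
Among these are the $2^{2g}$ \textbf{Hitchin components} of
\cite{hitchin92}. Non-abelian Hodge theory identifies $\cR^{max}$ with a
moduli space $\cM^{max}$ of Higgs bundles, and the components are
labeled by invariants of these bundles.

The question was answered by Bradlow, Garc\'ia-Prada and Gothen
\cite{BGG}. Their answer involves the normalizers in $\Sp(4,\R)$ of
three subgroups:
\begin{itemize}
\item $G_i$, that of the irreducibly embedded $\SL(2,\R)$;
\item $G_p$, that of the product $\SL(2,\R)\times\SL(2,\R)$;
\item $G_\Delta$, that of the diagonal in this product.
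\end{itemize}
The full statements, which identify the components, are
Theorems~\ref{thm:higgs} and~\ref{thm:reps} below. In summary they say
the following.

\begin{theorem}[\cite{BGG}]
The components of $\cR^{max}\simeq\cM^{max}$ are of three kinds.
\begin{enumerate}
\item The $2^{2g}$ Hitchin components contain representations in $G_i$,
but none in $G_p$ or $G_\Delta$.
\item Another $2^{2g+1}-1$ components contain representations in $G_p$
and in $G_\Delta$, but none in $G_i$.
\item The remaining $2g-3$ components contain no representation in any
proper reductive subgroup.
\end{enumerate}
The same holds for reductions of structure group of the Higgs bundles.
\end{theorem}

The main difficulty lies in (3), which concerns all reductive subgroups
at once. The proof in \cite{BGG} first cuts the candidates down to
$G_i$, $G_p$ and $G_\Delta$. This step, credited there to Wienhard,
rests on the work of Burger, Iozzi and Wienhard on Zariski closures of
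maximal representations \cite{BIW} and on tight embeddings
\cite{BIWtight}. The Higgs bundles for each of the three groups are then
described separately. Guichard and Wienhard \cite{GW} obtain Zariski
density by another route: they define an Euler class using the Anosov
property, list the possible connected Zariski closures, and compute the
class in each case. Alessandrini and Collier \cite{AC} extended the
density statement to $\mathrm{PSp}(4,\R)$.

Our proof needs no list. A reduction to an arbitrary reductive subgroup
$G'$ gives a holomorphic projection $P$ of the adjoint bundle. In the
components (1) and (3) this bundle is a sum of line bundles, and $P$
cannot lower degrees. We use this twice, to show that
\begin{itemize}
\item in the components (3), $G'$ must contain the centre of $\U(2)$
(Proposition~\ref{prop:centre});
\item in the components (1) and (3), if $G'$ contains the centre of
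$\U(2)$ then $G'=\Sp(4,\R)$ (Proposition~\ref{prop:all}).
\end{itemize}
Each step is a short matrix calculation in one fibre. Together they
prove (3), and the second also excludes $G_p$ and $G_\Delta$ from the
Hitchin components. In particular, (3) has a proof by Higgs bundles
alone, as was expected in \cite[Section~5]{BGG}. The only substantial
results we quote are the two on which the statement itself depends: the
non-abelian Hodge correspondence and Gothen's list of components.

The new argument is in Section~\ref{sec:I}. Its degree comparison is the
familiar one by which endomorphisms preserve the Harder--Narasimhan
filtration \cite{HN}. The examples in the remaining components are
known. Those of Section~\ref{sec:II} were used for $G_p$ in
\cite[Section~7]{BGG}; they are twisted diagonal representations in the
sense of \cite{GW}, so they serve for $G_\Delta$ as well. Those of
Section~\ref{sec:III} are Hitchin's \cite{hitchin92}.

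\section{Background on Higgs bundles and representations}

\subsection{Reductive subgroups}\label{sec:reductive}

Equip $\R^4$ with an inner product and an orthogonal complex structure
$J$, and let
\[
G=\Sp(4,\R)=\{A\mid A^tJA=J\}.
\]
This group is connected, and its orthogonal elements form a maximal
compact subgroup $H=\U(2)$. In the Cartan decomposition
$\lieg=\lieh\oplus\liem$ the elements of $\lieh$ are skew and those of
$\liem$ are symmetric. The centre of $\lieh$ is $\R J$. The invariant
form $B(x,y)=\tr(xy)$ is negative definite on $\lieh$ and positive
definite on $\liem$, and $B(\lieh,\liem)=0$.

\begin{definition}
A closed subgroup $G'\subset G$ is a \textbf{reductive subgroup} if it
inherits the Cartan decomposition: $\lieg'=\lieh'\oplus\liem'$ and
$G'=H'\exp\liem'$, where $H'=G'\cap H$ and $\liem'=\lieg'\cap\liem$. A
representation \textbf{factors through} $G'$ if one of its conjugates
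has image in $G'$.
\end{definition}

As in \cite{BGG}, $G'$ need not be connected or algebraic. An algebraic
subgroup closed under transposition is reductive in this sense
\cite[Chapter~I]{knapp}, and every reductive algebraic subgroup of $G$
has a conjugate closed under transposition \cite{mostow}.

\subsection{Higgs bundles and their reductions}

Let $X$ be a compact Riemann surface of genus $g\geq2$, with canonical
bundle $K$. A \textbf{$G$-Higgs bundle} $(E,\varphi)$ consists of a
holomorphic principal $H^\C$-bundle $E$ and a section
$\varphi\in H^0(E(\liem^\C)\otimes K)$. The same definition applies to a
reductive subgroup $G'$, and to $\SL(2,\R)$. We say that $(E,\varphi)$
\textbf{reduces to $G'$} if $E$ has a holomorphic reduction $E'$ to
$H'^{\C}$ such that $\varphi$ takes values in
$E'(\liem'^{\C})\otimes K$.

\subsection{Relation to representations}

A representation $\rho\colon\pi_1(X)\to G$ is \textbf{reductive} if the
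Zariski closure of its image is a reductive algebraic group. We use the
non-abelian Hodge correspondence
\cite{corlette,donaldson,GGM,hitchin87,simpson} in the following form. A
reductive $\rho$ admits an equivariant harmonic map $\tilde X\to G/H$.
Any such map gives a solution of Hitchin's equations, and hence a
polystable $G$-Higgs bundle. This defines a homeomorphism from the
moduli space of reductive representations to that of polystable
$G$-Higgs bundles. The following consequence is standard.

\begin{lemma}\label{lem:reduce}
If a reductive representation factors through a reductive subgroup
$G'$, then its Higgs bundle reduces to a polystable $G'$-Higgs bundle.
\end{lemma}

\begin{proof}
Conjugate the image into $G'$. Since $G/H$ has non-positive curvature,
the equivariant harmonic maps are the energy minimizers, and the nearest
point projection onto the totally geodesic subspace $G'/H'$ does not
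increase distances. This projection is $G'$-equivariant, so composing
with it gives an equivariant harmonic map into $G'/H'$. The resulting
solution of Hitchin's equations has group $G'$.
\end{proof}

\section{Maximal $\Sp(4,\R)$-Higgs bundles}

\subsection{The adjoint bundle}

The bundle $E(\C^4)$ splits as $V\oplus V^*$, where $J$ acts by $i$ on
$V$ and by $-i$ on $V^*$. The bundle of Lie algebras $\cG=E(\lieg^\C)$
is then
\[
\cG=\End V\oplus S^2V\oplus S^2V^*,\qquad
a+u+v=\begin{pmatrix}a&u\\ v&-a^t\end{pmatrix},
\]
with $E(\lieh^\C)=\End V$ and $E(\liem^\C)=S^2V\oplus S^2V^*$. Thus a
$G$-Higgs bundle is a triple $(V,\beta,\gamma)$, where
$\varphi=\beta+\gamma$, $\beta\in H^0(S^2V\otimes K)$ and
$\gamma\in H^0(S^2V^*\otimes K)$. If it is polystable, then every
$\varphi$-invariant subbundle of $V\oplus V^*$ has degree at most zero
(see \cite[Section~2]{gothen}).

Let $z$ be the identity section of $\End V\subset\cG$. It is the section
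defined by the central element $-iJ\in\lieh^\C$. Block multiplication
gives, for $u\in S^2V$,
\begin{equation}\label{eq:brackets}
[u,\varphi]=u\gamma,\qquad B(u,\varphi)=\tr_V(u\gamma),\qquad
[z,\varphi]=2\beta-2\gamma .
\end{equation}

Similarly, an $\SL(2,\R)$-Higgs bundle is a triple $(L,\beta,\gamma)$
with $L$ a line bundle. If $L^2=K$ then $(L,0,1)$ is stable
\cite{hitchin87}, and we write $\rho_L\colon\pi_1(X)\to\SL(2,\R)$ for
its representation.

\subsection{The Toledo invariant}

The \textbf{Toledo invariant} of a representation in $G$ is the Chern
number of its flat symplectic vector bundle. For a reductive
representation it equals $\deg V$. The spaces $\cR^{max}$ and
$\cM^{max}$ are the parts of the two moduli spaces on which it is
$2g-2$.

\begin{remark}
Every maximal representation is reductive \cite{BIW}, and so defines a
point of $\cR^{max}$. Here is a direct proof for our group. Suppose the
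Zariski closure has a non-trivial unipotent radical, with fixed space
$U_0\subsetneq\R^4$. Then $U=U_0\cap U_0^\perp$ is a non-zero invariant
isotropic subspace, where $\perp$ refers to the symplectic form.
Topologically the symplectic bundle is $(U\oplus U^*)\oplus U^\perp/U$.
The first summand has Chern number zero. The second is flat of real rank
at most two, so its Chern number is at most $g-1$ by Milnor's inequality
\cite{milnor}.
\end{remark}

\subsection{Connected components}

This subsection recalls results of Gothen \cite{gothen}. At a point of
$\cM^{max}$ the map $\gamma\colon V\to V^*\otimes K$ is an isomorphism
\cite[Proposition~3.2]{gothen}. Fix a square root $L_0$ of $K$. Then
$\gamma$ makes $W=V\otimes L_0^{-1}$ an $\OO(2,\C)$-bundle, whose
Stiefel--Whitney classes we denote by $w_1$ and $w_2$.

The two isotropic lines of $\gamma$ in each fibre form a double cover of
$X$ with class $w_1$. Hence $w_1=0$ if and only if $V$ has an isotropic
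line subbundle. In that case it has exactly two, and
\begin{equation}\label{eq:normal}
V=N\oplus N^{-1}K,\qquad
\gamma=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\beta=\begin{pmatrix}\beta_1&\beta_3\\ \beta_3&\beta_2\end{pmatrix}.
\end{equation}
We order the summands so that $\deg N=g-1+c$ with $c\geq0$. If
$\beta_2=0$, then $N\oplus NK^{-1}\subset V\oplus V^*$ is
$\varphi$-invariant of degree $2c$. Therefore
\begin{equation}\label{eq:beta2}
c>0\quad\Longrightarrow\quad 0\neq\beta_2\in H^0(N^{-2}K^3).
\end{equation}
It follows that $c\leq2g-2$. In case of equality $N^2=K^3$, so that
$N=L^3$ for a unique square root $L$ of $K$, namely $L=NK^{-1}$.

\begin{theorem}[\cite{gothen}]\label{thm:gothen}
The connected components of $\cM^{max}$ are:
\begin{enumerate}
\item for each $(w_1,w_2)$ with $w_1\neq0$, the locus $\cM_{w_1,w_2}$
with these classes;
\item for each $0\leq c<2g-2$, the locus $\cM^0_c$ where $w_1=0$ and
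$\deg N=g-1+c$;
\item for each square root $L$ of $K$, the Hitchin component $\cM^T_L$,
where $w_1=0$ and $N=L^3$.
\end{enumerate}
\end{theorem}

The corresponding components of $\cR^{max}$ are written
$\cR_{w_1,w_2}$, $\cR^0_c$ and $\cR^T_L$.

\section{The subgroups $G_\Delta$, $G_p$ and $G_i$}

Let $j$ be the rotation of $\R^2$ through a right angle, so that
$A^tjA=(\det A)j$ for every $2\times2$ matrix $A$. We may identify
$(\R^4,J)$ isometrically with either of
\[
(\R^2\oplus\R^2,\ j\oplus j)\qquad\text{and}\qquad(S^3\R^2,\ -S^3j).
\]
Here $S^3\R^2\subset(\R^2)^{\otimes3}$ has the induced inner product,
and $S^3A$ is the restriction of $A^{\otimes3}$. Then $G_\Delta$, $G_p$
and $G_i$ are, respectively, the normalizers in $G$ of
\begin{equation}\label{eq:subgroups}
\{A\oplus A\},\qquad\{A\oplus A'\},\qquad\{S^3A\},\qquad
\text{where }A,A'\in\SL(2,\R).
\end{equation}

\begin{lemma}\label{lem:subgroups}
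The groups $G_\Delta$, $G_p$ and $G_i$ are proper reductive subgroups of
$G$. Moreover:
\begin{enumerate}
\item $G_\Delta$ and $G_p$ contain $(\pm A)\oplus(\pm A)$ for all
$A\in\SL(2,\R)$ and all choices of signs, and their Lie algebras contain
$J$;
\item $G_i=\{S^3A\mid A\in\SL(2,\R)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The groups \eqref{eq:subgroups} are connected and closed under
transposition. Their normalizers are thus the stabilizers of their Lie
algebras, and are algebraic and closed under transposition. They are
proper because $\lieg$ is simple. Part (1) holds because
$(\pm1)\oplus(\pm1)$ lies in the product and commutes with the diagonal,
and $J=j\oplus j$.

For (2) we use Schur's lemma, as in \cite[Section~8.3]{BGG}, where the
argument is credited to Goldman. An element $T\in G_i$ induces an
automorphism of $\mathfrak{sl}(2,\R)$, which is conjugation by a real
matrix $A$ with $\det A=\pm1$. As $S^3\C^2$ is irreducible,
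$T=\lambda S^3A$ with $\lambda\in\R$. Now
$J=T^tJT=\lambda^2(\det A)^3J$, so $\det A=1$, $\lambda=\pm1$ and
$T=S^3(\pm A)$.
\end{proof}

\section{Main results}

One Higgs bundle or representation \textbf{deforms} to another if the
two lie in the same connected component of the moduli space.

\begin{theorem}\label{thm:higgs}
A maximal polystable $\Sp(4,\R)$-Higgs bundle on $X$
\begin{enumerate}
\item deforms to a polystable $G_\Delta$-Higgs bundle exactly when it
lies in $\cM^0_0$ or in some $\cM_{w_1,w_2}$;
\item deforms to a polystable $G_p$-Higgs bundle exactly when it lies in
$\cM^0_0$ or in some $\cM_{w_1,w_2}$;
\item deforms to a polystable $G_i$-Higgs bundle exactly when it lies in
some $\cM^T_L$;
\item has no deformation which reduces to a proper reductive subgroup
exactly when it lies in some $\cM^0_c$ with $0<c<2g-2$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:reps}
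A maximal representation $\pi_1(X)\to\Sp(4,\R)$
\begin{enumerate}
\item deforms to one factoring through $G_\Delta$ exactly when it lies
in $\cR^0_0$ or in some $\cR_{w_1,w_2}$;
\item deforms to one factoring through $G_p$ exactly when it lies in
$\cR^0_0$ or in some $\cR_{w_1,w_2}$;
\item deforms to one factoring through $G_i$ exactly when it lies in
some $\cR^T_L$;
\item has no deformation factoring through a proper reductive subgroup
exactly when it lies in some $\cR^0_c$ with $0<c<2g-2$.
\end{enumerate}
The representations in (4) have Zariski dense image.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:higgs} and~\ref{thm:reps}]
We assemble the four propositions of
Sections~\ref{sec:I}--\ref{sec:III}. By Lemma~\ref{lem:reduce}, it is
enough to give examples as representations and to prove obstructions for
Higgs bundles.

The examples for (1) and (2) are given by
Proposition~\ref{prop:examples}. All other components have $w_1=0$ and
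$c>0$, and they are excluded by Proposition~\ref{prop:all} and
Lemma~\ref{lem:subgroups}(1). Part (3) is Proposition~\ref{prop:irr}.

If a Higgs bundle in $\cM^0_c$, $0<c<2g-2$, reduces to $G'$, then
$J\in\lieg'$ by Proposition~\ref{prop:centre}, and so $G'=G$ by
Proposition~\ref{prop:all}. Every other component appears in (1) or (3).
This proves (4). Finally, the Zariski closure of the image of a
reductive representation is conjugate to a reductive subgroup
(Section~\ref{sec:reductive}), so in case (4) it is $G$.
\end{proof}

\section{Analysis of reductions I: arbitrary subgroups}\label{sec:I}

In this section $(V,\beta,\gamma)$ is a maximal polystable Higgs bundle
of the form \eqref{eq:normal}, and $E'$ is a reduction of it to a
reductive subgroup $G'$. Then $\cG'=E'(\lieg'^{\C})$ is a bundle of Lie
subalgebras of $\cG$.

When working in a single fibre we choose non-zero vectors in $N$ and $K$
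at that point. Elements of $\End V$, $S^2V$ and $S^2V^*$ then become
$2\times2$ matrices, and $\varphi$ becomes an element of $\cG'$.

\subsection{The projection}

\begin{lemma}\label{lem:P}
There is a holomorphic projection $P$ of $\cG$ onto $\cG'$ such that:
\begin{enumerate}
\item $P$ preserves $\End V$ and $S^2V\oplus S^2V^*$;
\item $B(Px,y)=B(x,y)$ and $P[x,y]=[Px,y]$ for $x\in\cG$ and $y\in\cG'$
in the same fibre;
\item $Pz\in\End V$ is diagonalizable at every point.
\end{enumerate}
\end{lemma}

\begin{proof}
The form $B$ is definite on each of the orthogonal summands $\lieh$ and
$\liem$, and $\lieg'=\lieh'\oplus\liem'$. Hence the $B$-orthogonal
projection $p\colon\lieg\to\lieg'$ exists and preserves $\lieh$ and
$\liem$. It commutes with $\Ad G'$, since this group preserves $B$ and
$\lieg'$. Its complex linear extension therefore commutes with the
adjoint actions of $\lieg'^{\C}$ and of $H'^{\C}=H'\exp(i\lieh')$. So it
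defines a holomorphic endomorphism $P$ of $E'(\lieg^\C)=\cG$, which
satisfies (1) and (2). In any frame belonging to $E'$, the endomorphism
$Pz$ is represented by $-ip(J)\in i\lieh$, which is Hermitian. This
gives (3).
\end{proof}

\subsection{The subgroup contains the centre of $\U(2)$}

\begin{proposition}\label{prop:centre}
If $0<c<2g-2$, then $J\in\lieg'$.
\end{proposition}

\begin{proof}
Put $k=2g-2$. The bundle $S^2V\oplus S^2V^*$ is the sum of six line
bundles:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc|ccc}
&\multicolumn{3}{c|}{S^2V}&\multicolumn{3}{c}{S^2V^*}\\ \hline
\text{summand}&N^2&K&N^{-2}K^2&N^2K^{-2}&K^{-1}&N^{-2}\\
\text{degree}&k+2c&k&k-2c&2c-k&-k&-k-2c
\end{array}
\]
Since $0<c<k$, the first two have degree at least $k$ and the other four
have degree less than $k$. Hence $P$ preserves $N^2\oplus K\subset S^2V$.

Now work in any one fibre. There $N^2\oplus K$ consists of the symmetric
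matrices with lower right entry zero, and one of these is $\gamma^{-1}$.
Thus
\[
u:=P(\gamma^{-1})=\begin{pmatrix}t&s\\ s&0\end{pmatrix}\in S^2V
\]
for some $s,t\in\C$. By \eqref{eq:brackets} we have
$z=[\gamma^{-1},\varphi]$. Lemma~\ref{lem:P}(2), with $y=\varphi$, and
\eqref{eq:brackets} give
\[
Pz=[u,\varphi]=u\gamma=\begin{pmatrix}s&t\\0&s\end{pmatrix},\qquad
2s=B(u,\varphi)=B(\gamma^{-1},\varphi)=2 .
\]
So $s=1$, and $t=0$ because $Pz$ is diagonalizable. Therefore
$z=Pz\in\cG'$, which means that $J\in\lieg'$.
\end{proof}

\begin{remark}
For $c=2g-2$ the summand $N^2K^{-2}$ is isomorphic to $K$, so $P$ need
not preserve $N^2\oplus K$. This is what leaves room for $G_i$ in the
Hitchin components.
\end{remark}

\subsection{The subgroup is the whole group}

\begin{proposition}\label{prop:all}
If $c>0$ and $J\in\lieg'$, then $G'=G$.
\end{proposition}

\begin{proof}
By \eqref{eq:beta2} we can work in a fibre where $\beta_2\neq0$. The Lie
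algebra $\cG'$ contains $z$, $\varphi=\beta+\gamma$ and
$[z,\varphi]=2\beta-2\gamma$. It therefore contains $\beta$, $\gamma$
and
\[
f:=[\beta,\gamma]=\beta\gamma=
\begin{pmatrix}\beta_3&\beta_1\\ \beta_2&\beta_3\end{pmatrix}\in\End V .
\]
The summands of $\End V=N^2K^{-1}\oplus\cO\oplus\cO\oplus N^{-2}K$ have
degrees $2c$, $0$, $0$ and $-2c$. Hence $P$ preserves the first, whose
fibre is spanned by
$e=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. Since
\[
B(Pe,f)=B(e,f)=2\beta_2\neq0,
\]
$Pe$ is a non-zero multiple of $e$, and so $e\in\cG'$. The four elements
\[
z,\qquad e,\qquad f,\qquad
[e,f]=\begin{pmatrix}\beta_2&0\\0&-\beta_2\end{pmatrix}
\]
of $\cG'$ span $\End V$. Finally, $S^2V$ and $S^2V^*$ are irreducible
under $\End V$, and $\cG'$ contains a non-zero element of each, namely
$\beta$ and $\gamma$. Thus $\cG'=\cG$ in this fibre. So $\lieg'=\lieg$,
and $G'=G$ because $G$ is connected.
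\end{proof}

\section{Analysis of reductions II: $G_\Delta$ and $G_p$}\label{sec:II}

\begin{proposition}\label{prop:examples}
The component $\cR^0_0$ and each component $\cR_{w_1,w_2}$ contain a
representation with image in $G_\Delta\cap G_p$.
\end{proposition}

\begin{proof}
A class $\alpha\in H^1(X,\Z/2)$ defines a character
$\chi_\alpha\colon\pi_1(X)\to\{\pm1\}$ and a flat orthogonal line bundle
$M_\alpha$ with $w_1(M_\alpha)=\alpha$. Multiplying $\rho_{L_0}$ by
$\chi_\alpha$ leaves the harmonic map unchanged and tensors the Higgs
bundle by $M_\alpha$. The representation
\[
\chi_\alpha\rho_{L_0}\oplus\chi_{\alpha'}\rho_{L_0}
\]
therefore has $V=M_\alpha L_0\oplus M_{\alpha'}L_0$, with $\gamma$
diagonal. It is maximal, and its image lies in $G_\Delta\cap G_p$ by
Lemma~\ref{lem:subgroups}(1). The bundle $W$ is the orthogonal sum
$M_\alpha\oplus M_{\alpha'}$, with Stiefel--Whitney classes
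$\alpha+\alpha'$ and $\alpha\cup\alpha'$.

Taking $\alpha=\alpha'=0$ makes $W$ trivial, so that $w_1=0$ and $c=0$.
Given $w_1\neq0$ and any $w_2$, Poincar\'e duality provides $\alpha$
with $\alpha\cup w_1=w_2$. Take $\alpha'=\alpha+w_1$. Since
$\alpha\cup\alpha=0$ on an orientable surface, the classes of $W$ are
$w_1$ and $w_2$.
\end{proof}

\section{Analysis of reductions III: $G_i$}\label{sec:III}

\begin{proposition}\label{prop:irr}
A maximal polystable Higgs bundle which reduces to $G_i$ lies in a
Hitchin component. Each $\cR^T_L$ contains a representation with image
in $G_i$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:subgroups}(2), a Higgs bundle which reduces to $G_i$
is the third symmetric power of an $\SL(2,\R)$-Higgs bundle. If $L$ is
the line bundle of the latter, then
\[
V\oplus V^*=S^3(L\oplus L^{-1})=L^3\oplus L\oplus L^{-1}\oplus L^{-3}.
\]
The complex structure $J=-S^3j$ acts on $L^m$ by $-(i^m)$, so
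$V=L^3\oplus L^{-1}$. This is maximal exactly when $\deg L=g-1$. In that
case $L^3$ is isotropic, because the restriction of the form $\gamma$ to
it is a section of $L^{-6}K$, which has negative degree. Hence $w_1=0$,
$N=L^3$ and $c=2g-2$, which proves the first statement.

For a square root $L$ of $K$, the Higgs bundle of $S^3\rho_L$ is the
third symmetric power of $(L,0,1)$. By the same calculation it is
maximal and has $N=L^3$, so $S^3\rho_L$ lies in $\cR^T_L$.
\end{proof}

\end{document}
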